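\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\qed}{\hfill$\dashv$\par\medskip}
\newcommand{\rest}{\restriction}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fr}{\mathfrak r}
\newcommand{\stick}{\mathfrak{st}}
\newcommand{\fin}{[\omega_1]^{<\omega}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\title{Destructible gaps from the club principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove in ZFC that Ostaszewski's principle $\clubsuit$ implies the existence
of a destructible $(\omega_1,\omega_1^*)$ gap. Thus Juh\'asz's question on
$\clubsuit$ and Suslin trees has a positive answer when it is asked for gaps.
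It follows that under $\clubsuit$ some gap has no $C$-Hausdorff subgap for any
ladder system $C$ over any stationary set.

We also obtain $2^{\aleph_1}$ independent destructible gaps from
$\diamondsuit(\fb)$, a principle that does not yield a Suslin tree, and we show
that Laver and Mathias forcing add a destructible gap over every ground model.
\end{abstract}

\section{Introduction}

We begin by fixing terminology. Background on gaps can be found in Scheepers
\cite{Sch}, but it is convenient here to present them by partial functions.
We write $a\subseteq^* b$ when $a\setminus b$ is finite, and we identify
functions with their graphs. A {\em pre-gap} is a sequence
$f=(f_\alpha\mid\alpha\in\omega_1)$ of partial functions from $\omega$ to $2$
such that $f_\alpha\subseteq^* f_\beta$ whenever $\alpha<\beta$. An
{\em interpolation} is a function $v:\omega\to2$ with $f_\alpha\subseteq^* v$
for all $\alpha$, and a {\em gap} is a pre-gap that has none. The sets
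$a_\alpha=f_\alpha^{-1}\{1\}$ and $b_\alpha=\omega\setminus f_\alpha^{-1}\{0\}$
give the usual picture
\[ a_\alpha\subseteq^* a_\beta\subseteq^* b_\beta\subseteq^* b_\alpha
\qquad(\alpha<\beta).\]
In a gap neither of these two sequences is eventually constant modulo finite
sets, so both are strictly monotone on an uncountable set of indices. For
$Y\subseteq\omega$ we write $f\rest Y$ for the pre-gap
$(f_\alpha\rest Y\mid\alpha\in\omega_1)$.

Two ordinals $\alpha,\beta$ {\em conflict at $k$} (in $f$) if $f_\alpha(k)$ and
$f_\beta(k)$ are defined and different. They {\em conflict} if this happens for
some $k$. The following criterion is well known.

\begin{prop}\label{crit}
A pre-gap is a gap iff every uncountable $X\subseteq\omega_1$ contains two
ordinals that conflict.
\end{prop}
{\bf Proof.} If $X$ is uncountable and has no conflicts, then
$\bigcup_{\alpha\in X}f_\alpha$ is a function, and any total extension of it is
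an interpolation. Conversely, let $v$ be an interpolation. There are $m$ and an
uncountable $X$ such that, for $\alpha\in X$, $f_\alpha\rest[m,\infty)\subseteq v$
and $f_\alpha\rest m$ does not depend on $\alpha$. Then $X$ has no conflicts.\qed

\begin{definition}
A gap is {\em destructible} if every uncountable $X\subseteq\omega_1$ also
contains two ordinals that do not conflict. It is a {\em T-gap} if every
uncountable $X$ contains some $\alpha<\beta$ with $f_\alpha\subseteq f_\beta$.
\end{definition}

The name comes from a theorem of Kunen (see \cite{Sch}): a gap is destructible
iff it has an interpolation in some c.c.c.\ extension, iff it has one in some
extension that preserves $\omega_1$. T-gaps, which are clearly destructible,
were introduced by L\'opez and Todor\v cevi\'c \cite{LT}.

Destructible gaps stand among gaps as Suslin trees stand among Aronszajn trees
\cite{AT}. Both exist under $\diamondsuit$ and after adding a Cohen real (see
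\cite{TF,Y2}), and neither exists under $\mathrm{MA}_{\aleph_1}$. Abraham and
Todor\v cevi\'c \cite{AT} proved that CH is consistent with the absence of
both. So some guessing is needed to construct them, and one would like to know
how much.

A {\em ladder system} assigns to each countable limit ordinal $\delta$ a cofinal
set $A_\delta\subseteq\delta$ of order type $\omega$. Ostaszewski's principle
$\clubsuit$ \cite{Os} asserts that there is a ladder system such that every
uncountable $X\subseteq\omega_1$ includes some $A_\delta$. The weaker principle
$\clubsuit_w$ asks only for $A_\delta\subseteq^* X$ (see \cite{FSS}). The
{\em stick number} $\stick$ is the least size of a family of infinite subsets of
$\omega_1$ such that every uncountable subset of $\omega_1$ includes a member of
the family. Both CH and $\clubsuit_w$ imply $\stick=\aleph_1$. As usual, $\fb$,
$\fd$ and $\fr$ are the bounding, dominating and reaping numbers, and
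$\mathcal M$ is the meager ideal.

Juh\'asz asked whether $\clubsuit$ implies that there is a Suslin tree. Miyamoto
obtained such a tree from $\stick=\aleph_1<\mathrm{cov}(\mathcal M)$, and Brendle
obtained one from $\clubsuit$ together with $\mathrm{cof}(\mathcal M)=\aleph_1$
(see \cite{Br}, and \cite{MS} for an account of the question). Yorioka \cite{Y1}
proved that each of these two hypotheses also gives a destructible gap. His
theorems leave out the case
$\mathrm{cov}(\mathcal M)=\aleph_1<\mathrm{cof}(\mathcal M)$, which does occur
with $\clubsuit$ \cite{Br,Mi2}. Our main result is that for gaps no additional
hypothesis is needed.

\begin{theorem}\label{main}
$\clubsuit_w$, and hence $\clubsuit$, implies that there is a destructible gap.
\end{theorem}

By the result of \cite{AT} just quoted, the hypothesis cannot be weakened to
$\stick=\aleph_1$.

Our starting point was the work of Abraham and Shelah \cite{AS} on the way
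ladder systems constrain gaps. Let $S\subseteq\omega_1$ be stationary and let
$I,J\subseteq\omega_1$ be uncountable. The subgap formed by $(a_i\mid i\in I)$
and $(b_j\mid j\in J)$ is {\em $S$-Hausdorff} if there is a club $D$ such that,
for all $\delta\in S\cap D$, $j\in J\setminus\delta$ and $k\in\omega$, the set
\[\{i\in I\cap\delta\mid a_i\setminus k\subseteq b_j\}\]
is bounded in $\delta$. For a ladder system $C$ over $S$, being
{\em $C$-Hausdorff} is a stronger requirement, in which the bounds are
prescribed by $C$. In the model of \cite{AS} every gap has a $C$-Hausdorff
subgap for every $C$ over $S$, while this fails for every ladder system over
$\omega_1\setminus S$. Theorem \ref{main} puts a limit on such splittings of
$\omega_1$: whatever the size of the continuum, the ladders over
$\omega_1\setminus S$ cannot guess.

\begin{cor}\label{ladder}
Under $\clubsuit_w$ there is a gap that has no $S$-Hausdorff subgap for any
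stationary $S$, and hence no $C$-Hausdorff subgap for any ladder system $C$
over a stationary set.
\end{cor}

The proof of Theorem \ref{main} divides according to whether $\fd>\aleph_1$ or
$\fd=\aleph_1$. Each half gives further results.

\begin{theorem}\label{more}\
\begin{enumerate}
\item If $\stick<\min\{\fr,\fd\}$, then every gap $f$ has a restriction
$f\rest Y$ that is a T-gap.
\item If $\diamondsuit(\fb)$ holds, then there is a family of $2^{\aleph_1}$
gaps such that, for every subfamily, some c.c.c.\ poset adds interpolations to
exactly the gaps in that subfamily.
\item Laver forcing and Mathias forcing add a T-gap over every ground model.
\end{enumerate}
\end{theorem}

Since $\fb$ and $\mathrm{cov}(\mathcal M)$ are both at most $\min\{\fr,\fd\}$,
item 1 extends the first of Yorioka's two theorems. The principle
$\diamondsuit(\fb)$ of Moore, Hru\v s\'ak and D\v zamonja \cite{MHD} is recalled
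in Section \ref{get}. Yorioka \cite{Y2} obtained a destructible gap from the
stronger principle $\diamondsuit(\mathrm{non}(\mathcal M))$, and he introduced
independent families of gaps in \cite{Y3}. Mildenberger \cite{Mi1} proved that
$\diamondsuit(\fb)$ is consistent with all Aronszajn trees being special, so
item 2 has no counterpart for trees.

\section{Gaps restricted to sparse sets}\label{sparse}

Todor\v cevi\'c obtained a destructible gap by restricting a ground model gap
to a Cohen subset of $\omega$ (see \cite{TF}). We use the same operation, but we
restrict to a set that is merely sparse. The first lemma is a standard fact
about interval partitions.

\begin{lemma}\label{int}
Let $g:\omega\to\omega$ be increasing with $g(n)>n$, and put $z_0=0$ and
$z_{k+1}=g(z_k)$. If $\varphi:\omega\to\omega$ is nondecreasing and
$\varphi(\varphi(n))\le g(n)$ for infinitely many $n$, then
$\varphi(z_k)\le z_{k+1}$ for infinitely many $k$.
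\end{lemma}
{\bf Proof.} Suppose that $\varphi(\varphi(n))\le g(n)$ and
$z_k\le n<z_{k+1}$. If $\varphi(n)\le z_{k+1}$, then $\varphi(z_k)\le z_{k+1}$.
Otherwise
$\varphi(z_{k+1})\le\varphi(\varphi(n))\le g(n)\le g(z_{k+1})=z_{k+2}$.\qed

\begin{lemma}\label{pairs}
Let $f$ be a pre-gap, let $(B_n\mid n\in\omega)$ be a partition of $\omega$ into
finite sets, and let $\mathcal A$ be a family of fewer than $\fd$ infinite
subsets of $\omega_1$. Then there are $0=z_0<z_1<\cdots$ such that, for every
$A\in\mathcal A$, the following holds for infinitely many $k$. There are
$\alpha<\beta$ in $A$ such that
\begin{equation}\label{window}
f_\alpha\rest B_n\subseteq f_\beta\quad\mbox{whenever } n\le z_k
\mbox{ or } n\ge z_{k+1}.
\end{equation}
\end{lemma}
{\bf Proof.} Fix $A\in\mathcal A$ and $n\in\omega$. There are only finitely many
partial functions from $B_0\cup\dots\cup B_n$ to $2$. Hence there are
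$\alpha<\beta$ in $A$ such that $f_\alpha$ and $f_\beta$ have the same
restriction to this set. Choose $\varphi_A(n)$ so large that
$f_\alpha\rest B_j\subseteq f_\beta$ for all $j\ge\varphi_A(n)$. We may take
$\varphi_A$ nondecreasing.

Since $|\mathcal A|<\fd$, there is a function $g$ that exceeds each
$\varphi_A\circ\varphi_A$ infinitely often. We may assume that $g$ is increasing
and that $g(n)>n$. Define $z_k$ as in Lemma \ref{int}. For each $A$ there are
infinitely many $k$ with $\varphi_A(z_k)\le z_{k+1}$, and for these $k$ the pair
chosen for $n=z_k$ satisfies (\ref{window}).\qed

\noindent{\bf Proof of Theorem \ref{more}(1).} Let $\mathcal A$ witness the value
of $\stick$, and apply Lemma \ref{pairs} with $B_n=\{n\}$. For $A\in\mathcal A$
let $K_A$ be the infinite set of those $k$ for which some $\alpha<\beta$ in $A$
satisfy (\ref{window}). Since $|\mathcal A|<\fr$, there is $Z\subseteq\omega$
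that splits every $K_A$. Put
\[ Y_0=\bigcup_{k\in Z}[z_k,z_{k+1}),\qquad Y_1=\omega\setminus Y_0 .\]
Given an uncountable $X$, take $A\in\mathcal A$ with $A\subseteq X$. Any
$k\in K_A\setminus Z$ gives $\alpha<\beta$ in $X$ with
$f_\alpha\rest Y_0\subseteq f_\beta$, and any $k\in K_A\cap Z$ gives such a pair
for $Y_1$. Interpolations for $f\rest Y_0$ and $f\rest Y_1$ would combine to
give one for $f$. So one of these restrictions is a gap, and it is a T-gap.\qed

The splitting set was needed only to make sure that the restriction is still a
gap. With $\clubsuit_w$ we can do without it, by building a gap that survives
restriction to any infinite union of blocks.

\begin{lemma}\label{robust}
Assume $\clubsuit_w$, and let $(B_n\mid n\in\omega)$ be a partition of $\omega$
with $|B_n|=n+1$. There is a pre-gap $f$ such that, for every uncountable $X$
and all but finitely many $n$, two members of $X$ conflict at a point of $B_n$.
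\end{lemma}
{\bf Proof.} Let $(A_\delta)$ witness $\clubsuit_w$. We define $f_\alpha$ by
recursion so that:
\begin{enumerate}
\item $|B_n\setminus\dom(f_\alpha)|$ tends to infinity with $n$.
\item If $\alpha<\beta$, then $f_\alpha\rest B_n\subsetneq f_\beta\rest B_n$ for
all but finitely many $n$.
\end{enumerate}
Let $f_0=\emptyset$. To obtain $f_{\alpha+1}$, extend $f_\alpha$ to one new point
in each block that is not yet covered by $\dom(f_\alpha)$.

Suppose that $\delta$ is a limit, and list $A_\delta$ as $s_0<s_1<\cdots$. Choose
$n_1<n_2<\cdots$ such that for all $n\ge n_j$
\[ f_{s_0}\rest B_n\subsetneq\dots\subsetneq f_{s_j}\rest B_n
\quad\mbox{and}\quad |B_n\setminus\dom(f_{s_j})|\ge j .\]
For $n_j\le n<n_{j+1}$, let $f_\delta\rest B_n$ be $f_{s_j}\rest B_n$ with its
value reversed at one point of $\dom(f_{s_j})\setminus\dom(f_{s_{j-1}})$. On the
blocks $B_n$ with $n<n_1$ leave $f_\delta$ undefined. Clause 1 is clear. If
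$i<j$ and $n_j\le n<n_{j+1}$, then
$f_{s_i}\rest B_n\subsetneq f_\delta\rest B_n$. As $A_\delta$ is cofinal in
$\delta$, clause 2 follows.

Now let $X$ be uncountable. Take $\delta$ with $A_\delta\subseteq^* X$, and take
$t\in X$ above $\delta$. For all large $n$ we have
$f_\delta\rest B_n\subseteq f_t$, and $s_j\in X$ for the $j$ with
$n_j\le n<n_{j+1}$. Then $s_j$ and $t$ conflict at the point of $B_n$ where the
value was reversed.\qed

\begin{theorem}\label{large}
If $\clubsuit_w$ holds and $\fd>\aleph_1$, then there is a T-gap.
\end{theorem}
{\bf Proof.} Take $f$ and $(B_n)$ from Lemma \ref{robust}. Let $\mathcal A$
consist of the cofinite subsets of the ladders $A_\delta$. Since
$|\mathcal A|=\aleph_1<\fd$, Lemma \ref{pairs} gives a sequence $(z_k)$. Put
$Y=\bigcup_k B_{z_k}$.

By Lemma \ref{robust} and Proposition \ref{crit}, $f\rest Y$ is a gap. Every
uncountable $X$ includes some $A\in\mathcal A$, and so it contains
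$\alpha<\beta$ that satisfy (\ref{window}) for some $k$. No $z_j$ lies strictly
between $z_k$ and $z_{k+1}$, and hence $f_\alpha\rest Y\subseteq f_\beta$.\qed

\section{Gaps built along chains of finite sets}\label{chains}

When $\fd=\aleph_1$ we cannot hope to find a sparse enough set after the gap has
been built. Instead we thin out $\omega$ at every limit stage of the
construction. The guessing required for this is isolated in the next definition.

\begin{definition}
A {\em chain system} assigns to each countable limit ordinal $\delta$ a strictly
increasing sequence $(x^\delta_n\mid n\in\omega)$ of nonempty finite sets with
union $\delta$. We say that $\delta$ {\em catches} a function $H:\fin\to\fin$ if
\[ H(x^\delta_n)\subseteq x^\delta_{n+1}\quad\mbox{for infinitely many } n.\]
A set $S\subseteq\omega_1$ is {\em positive} if every such $H$ is caught by some
limit ordinal in $S$. The system is {\em guessing} if $\omega_1$ is positive.
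\end{definition}

\begin{theorem}\label{chainthm}
Suppose that there is a guessing chain system. Then there is a family of
$2^{\aleph_1}$ destructible gaps such that, for every subfamily, some c.c.c.\
poset adds interpolations to exactly the gaps in that subfamily.
\end{theorem}

Fix a guessing chain system for the proof.

\begin{lemma}\label{indep}
There is a family $\mathcal E$ of $2^{\aleph_1}$ subsets of $\omega_1$ such that
$\bigcap\mathcal J\setminus\bigcup\mathcal I$ is positive whenever
$\mathcal I,\mathcal J\subseteq\mathcal E$ are finite and disjoint. (Here
$\bigcap\emptyset=\omega_1$.)
\end{lemma}
{\bf Proof.} Given functions $H_i$ for $i\in\omega$, put
$H(x)=\bigcup_{i\le|x|}H_i(x)$. An ordinal that catches $H$ catches every $H_i$.
So the sets that are not positive form a proper $\sigma$-ideal. This ideal
contains all singletons, because $\delta$ does not catch the constant function
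with value $\{\delta\}$. By Ulam's theorem there are pairwise disjoint positive
sets $S_i$ for $i\in\omega_1$. Take an independent family of $2^{\aleph_1}$
subsets of $\omega_1$, and replace each member $e$ of it by
$\bigcup_{i\in e}S_i$.\qed

We now associate a pre-gap $f=f^E$ with each set $E\subseteq\omega_1$. Limit
ordinals in $E$ will create conflicts, and limit ordinals outside $E$ will avoid
them. Along with $f_\alpha$, whose domain is denoted $c_\alpha$, we define an
infinite set $w_\alpha\subseteq\omega\setminus c_\alpha$. It is the room left for
later stages. Write $\alpha\prec_m\beta$ if $\alpha<\beta$ and the inclusions
\[ f_\alpha\subseteq f_\beta,\qquad w_\beta\subseteq w_\alpha,\qquad
c_\beta\subseteq c_\alpha\cup w_\alpha \]
hold on the interval $[m,\infty)$. Each relation $\prec_m$ is transitive. The
inductive requirement is:
\begin{equation}\label{ind}
\mbox{if $\alpha<\beta$, then $c_\beta\setminus c_\alpha$ is infinite and
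$\alpha\prec_m\beta$ for some $m$.}
\end{equation}

For a nonempty finite set $x$ of stages already constructed, define $m(x)$ by
recursion on $|x|$. It is the least $m\in w_{\max x}$ such that
$\alpha\prec_m\beta$ for all $\alpha<\beta$ in $x$, and $m>m(y)$ for every
nonempty $y\subsetneq x$. This number depends only on the stages in $x$, so it
never changes later.

Start with $f_0=\emptyset$ and $w_0=\omega$. At a successor stage, split
$w_\alpha$ into two infinite parts. Extend $f_\alpha$ by zeros on one part to get
$f_{\alpha+1}$, and let $w_{\alpha+1}$ be the other part.

Suppose that $\delta$ is a limit. Write $x_n=x^\delta_n$, $\gamma_n=\max x_n$ and
$m_n=m(x_n)$. The numbers $m_n$ are strictly increasing. Put
\[ w_\delta=\{m_n\mid n\in\omega\},\qquad
h=\bigcup_{n\in\omega}f_{\gamma_n}\rest[m_n,m_{n+1}). \]
Since $m_n\in w_{\gamma_n}$, the domain of $h$ is disjoint from $w_\delta$.

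\medskip\noindent{\bf Case 1:} $\delta\notin E$. Let $f_\delta=h$. Then
\begin{equation}\label{exact}
\alpha\prec_{m_n}\delta\quad\mbox{for every }\alpha\in x_n .
\end{equation}
Indeed, for $j\ge n$ we have $\alpha\in x_j$, so that $\alpha=\gamma_j$ or
$\alpha\prec_{m_j}\gamma_j$. On the interval $[m_j,m_{j+1})$ the function
$f_\delta$ equals $f_{\gamma_j}$, and $w_\delta$ is included in $w_{\gamma_j}$.
So the three required inclusions hold on that interval.

\medskip\noindent{\bf Case 2:} $\delta\in E$. Here we add conflicts along a
ladder, as in Hausdorff's construction. Put
$L_n=\{s\in x_{n+1}\mid s>\gamma_n\}$. These finite sets are pairwise disjoint.
For every $n$ and $s\in L_n$ choose a point
\[ k_s\in c_s\setminus(c_{\gamma_n}\cup w_\delta),\qquad k_s\ge m_{n+1},\]
in such a way that all the chosen points are distinct. This is possible because
$c_s\setminus c_{\gamma_n}$ is infinite and $w_\delta\subseteq^* w_s$. Define
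$f_\delta(k_s)=1-f_s(k_s)$, and let $f_\delta$ agree with $h$ elsewhere.

Suppose that $\alpha\in x_n$ and $s\in L_n$. Then $k_s\notin c_\alpha$, since
$c_\alpha\subseteq c_{\gamma_n}$ on $[m_n,\infty)$. Also
$k_s\in c_\alpha\cup w_\alpha$, since $\alpha\prec_{m_{n+1}}s$. Thus for each
$\alpha<\delta$ all but finitely many of the points $k_s$ lie in $w_\alpha$. By
the computation in Case 1, $\alpha\prec_m\delta$ for some $m$.

\medskip
In both cases $c_\delta\setminus c_\alpha$ almost includes
$c_{\alpha+1}\setminus c_\alpha$, and so it is infinite. Hence (\ref{ind}) holds,
and the construction is complete.

Say that an ordinal $s$ {\em fits} a nonempty finite set $x$ if $s>\max x$ and
\[ f_{\max x}\rest[m(x),\infty)\subseteq f_s .\]
The next lemma explains why it is enough to guess a finite set that contains a
suitable ordinal, without guessing the ordinal itself.

\begin{lemma}\label{key}
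Let $\delta$ be a limit and $t>\delta$. With the notation of stage $\delta$, the
following hold for all sufficiently large $n$.
\begin{enumerate}
\item If $\delta\notin E$, then $t$ fits $x_n$. Moreover, if $s\in x_{n+1}$ fits
$x_n$ and $f_s\rest[0,m_n]=f_t\rest[0,m_n]$, then $s$ and $t$ do not conflict.
\item If $\delta\in E$, then every $s\in x_{n+1}$ with $s>\gamma_n$ conflicts
with $t$ at some point above $n$.
\end{enumerate}
\end{lemma}
{\bf Proof.} Take $n$ so large that $\delta\prec_{m_n}t$.

Suppose that $\delta\notin E$. By (\ref{exact}) we have
$f_{\gamma_n}\subseteq f_\delta\subseteq f_t$ on $[m_n,\infty)$, so $t$ fits
$x_n$. Let $s$ be as in the statement, and let $k\in c_s\cap c_t$. We check that
$f_s(k)=f_t(k)$.

For $k\le m_n$ this is assumed. If $m_n<k<m_{n+1}$, then
$k\in c_\delta\cup w_\delta$ and $k\notin w_\delta$. So $k\in c_\delta$, and
\[ f_t(k)=f_\delta(k)=f_{\gamma_n}(k)=f_s(k),\]
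where the last equality holds because $s$ fits $x_n$. If $k\ge m_{n+1}$, then
(\ref{exact}), applied to $s\in x_{n+1}$, gives $f_s(k)=f_\delta(k)=f_t(k)$.

Suppose that $\delta\in E$ and $s\in L_n$. Since $k_s\ge m_{n+1}>n$, we have
$f_t(k_s)=f_\delta(k_s)\ne f_s(k_s)$.\qed

\begin{lemma}\label{simul}
Let $\mathcal I,\mathcal J\subseteq\mathcal E$ be finite and disjoint, and let
$l\in\omega$. Let $X\subseteq\omega_1$ be uncountable, and let
$\eta:X\to\omega_1$ satisfy $\eta(\alpha)\ge\alpha$. Then there are
$\alpha<\beta$ in $X$ such that:
\begin{enumerate}
\item For $E\in\mathcal I$, the ordinals $\eta(\alpha)$ and $\eta(\beta)$ do not
conflict in $f^E$.
\item For $E\in\mathcal J$, the ordinals $\alpha$ and $\beta$ conflict in $f^E$
at some point above $l$.
\end{enumerate}
\end{lemma}
{\bf Proof.} Let $x\subseteq\omega_1$ be finite and nonempty. Call $\alpha\in X$
a {\em candidate} for $x$ if $\alpha>\max x$ and $\eta(\alpha)$ fits $x$ in
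$f^E$ for every $E\in\mathcal I$. The {\em type} of such a candidate is
\[ \bigl(f^E_{\eta(\alpha)}\rest[0,m^E(x)]\ \big|\ E\in\mathcal I\bigr),\]
where $m^E(x)$ is the number $m(x)$ computed for $f^E$. There are finitely many
types. Choose one candidate $\alpha$ of each type that occurs, and let $H(x)$
consist of the chosen ordinals $\alpha$ together with the ordinals
$\eta(\alpha)$. Put $H(\emptyset)=\emptyset$.

By Lemma \ref{indep}, some limit
$\delta\in\bigcap\mathcal J\setminus\bigcup\mathcal I$ catches $H$. Pick
$\beta\in X$ above $\delta$. Choose $n\ge l$ with
$H(x^\delta_n)\subseteq x^\delta_{n+1}$, so large that Lemma \ref{key} applies to
$t=\eta(\beta)$ for each $E\in\mathcal I$, and to $t=\beta$ for each
$E\in\mathcal J$. By the first clause of that lemma, $\beta$ is a candidate for
$x^\delta_n$. Hence there is a candidate $\alpha$ of the same type with
$\alpha,\eta(\alpha)\in x^\delta_{n+1}$. In particular $\alpha<\delta<\beta$. Now
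apply the first clause of Lemma \ref{key} with $s=\eta(\alpha)$, and the second
with $s=\alpha$.\qed

\noindent{\bf Proof of Theorem \ref{chainthm}.} The family is
$(f^E\mid E\in\mathcal E)$. Lemma \ref{simul} with $\mathcal J=\{E\}$ shows that
$f^E$ is a gap. With $\mathcal I=\{E\}$ and $\eta$ the identity, it shows that
$f^E$ is destructible.

For the remaining assertion we use the standard poset $R_f$ that adds an
interpolation to a pre-gap $f$. A condition is a pair $(\sigma,u)$, where
$\sigma\in2^{<\omega}$, $u\subseteq\omega_1$ is finite, and no two members of $u$
conflict at a point $\ge|\sigma|$. A condition $(\sigma',u')$ extends
$(\sigma,u)$ if $\sigma\subseteq\sigma'$, $u\subseteq u'$, and
$f_\gamma\rest[\,|\sigma|,|\sigma'|\,)\subseteq\sigma'$ for all $\gamma\in u$. We
can always lengthen $\sigma$, and when it is long enough we can add any given
ordinal to $u$. So the generic union of the first coordinates is an
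interpolation.

Fix $\mathcal E'\subseteq\mathcal E$, and let $R$ be the finite support product
of the posets $R_{f^E}$ for $E\in\mathcal E'$. Suppose that we are given
conditions $p_\alpha\in R$ and countable ordinals $\xi_\alpha\ge\alpha$, for
$\alpha\in\omega_1$, and a finite set
$\mathcal J\subseteq\mathcal E\setminus\mathcal E'$. We claim that, for some
$\alpha<\beta$, the conditions $p_\alpha$ and $p_\beta$ are compatible, and
$\xi_\alpha$ and $\xi_\beta$ conflict in $f^E$ for each $E\in\mathcal J$.

Choose $\eta(\alpha)\ge\alpha$ above all the ordinals that occur in the second
coordinates of $p_\alpha$. There are an uncountable $X$, a finite
$\mathcal I\subseteq\mathcal E'$ and a number $l$ such that the following hold
for $\alpha\in X$.
\begin{enumerate}
\item The supports of the $p_\alpha$ form a $\Delta$-system with root
$\mathcal I$. For $E\in\mathcal I$ we have $p_\alpha(E)=(\sigma^E,u^E_\alpha)$,
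where $\sigma^E$ does not depend on $\alpha$.
\item For $E\in\mathcal I$, the set
$\{f^E_\gamma\rest l\mid\gamma\in u^E_\alpha\}$ does not depend on $\alpha$.
\item For $E\in\mathcal I$ and $\gamma\in u^E_\alpha$,
$f^E_\gamma\rest[l,\infty)\subseteq f^E_{\eta(\alpha)}$.
\item For $E\in\mathcal J$,
$f^E_\alpha\rest[l,\infty)\subseteq f^E_{\xi_\alpha}$.
\end{enumerate}
Take $\alpha<\beta$ from Lemma \ref{simul}, and let $E\in\mathcal I$. A member of
$u^E_\alpha$ and a member of $u^E_\beta$ do not conflict in $[\,|\sigma^E|,l)$, by
clause 2. They do not conflict in $[l,\infty)$, by clause 3. Hence $p_\alpha$ and
$p_\beta$ are compatible. For $E\in\mathcal J$, clause 4 shows that $\xi_\alpha$
and $\xi_\beta$ conflict. This proves the claim.

The case $\mathcal J=\emptyset$ shows that $R$ is c.c.c. Suppose now that
$E\in\mathcal E\setminus\mathcal E'$, and that $p$ forces $\dot X$ to be an
uncountable subset of $\omega_1$. Choose $p_\alpha$ extending $p$ and
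$\xi_\alpha\ge\alpha$ such that $p_\alpha$ forces $\xi_\alpha\in\dot X$. By the
claim, some extension of $p$ forces that two members of $\dot X$ conflict in
$f^E$. So $f^E$ remains a gap, by Proposition \ref{crit}.\qed

\subsection{Obtaining a guessing chain system}\label{get}

The first lemma uses the familiar device of letting the ladders guess indices
in a cofinal family of size $\aleph_1$, as in Brendle \cite{Br}. What it produces
is closely related to Hru\v s\'ak's principle $\diamondsuit_{\fd}$ \cite{Hr}.

\begin{lemma}\label{small}
If $\clubsuit_w$ holds and $\fd=\aleph_1$, then there is a guessing chain system.
\end{lemma}
{\bf Proof.} For $\beta<\omega_1$, order the functions
$h:[\beta]^{<\omega}\to[\beta]^{<\omega}$ by pointwise inclusion. Since $\beta$
is countable and $\fd=\aleph_1$, this order has a cofinal subset
$\mathcal H_\beta$ of size at most $\aleph_1$. List the pairs $(\beta,h)$ with
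$h\in\mathcal H_\beta$ as $((\beta_\xi,h_\xi)\mid\xi\in\omega_1)$, so that
$\beta_\xi\le\xi$ and each pair occurs uncountably often.

Let $(A_\delta)$ witness $\clubsuit_w$. For a limit $\delta$ and a finite
$x\subseteq\delta$, put $H_\delta(x)=h_\xi(x)$, where $\xi$ is the least member
of $A_\delta$ with $x\subseteq\beta_\xi$. If there is no such $\xi$, put
$H_\delta(x)=\emptyset$. Thus $H_\delta(x)$ is a finite subset of $\delta$. Choose
the chain at $\delta$ so that $H_\delta(x^\delta_n)\subseteq x^\delta_{n+1}$ for
all $n$.

Let $H:\fin\to\fin$ be given. Choose ordinals $\xi(i)$ by recursion on
$i\in\omega_1$, so that $\beta_{\xi(i)}$ is closed under $H$ and is above every
$\xi(j)$ with $j<i$, and so that $H(x)\subseteq h_{\xi(i)}(x)$ for all finite
$x\subseteq\beta_{\xi(i)}$. Put $X=\{\xi(i)\mid i\in\omega_1\}$, and take
$\delta$ with $A_\delta\subseteq^* X$. The ordinals $\beta_\xi$ for
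$\xi\in A_\delta$ are then cofinal in $\delta$. Suppose that $x\subseteq\delta$ is
finite and that $\max x$ is above the finitely many members of
$A_\delta\setminus X$. Then the ordinal $\xi$ in the definition of $H_\delta(x)$
exists and belongs to $X$, so $H(x)\subseteq H_\delta(x)$. Hence
$H(x^\delta_n)\subseteq x^\delta_{n+1}$ for all large $n$.\qed

The principle $\diamondsuit(\fb)$ of \cite{MHD} is the following statement. Let
$F:2^{<\omega_1}\to\omega^\omega$ be such that $F\rest2^\delta$ is Borel for each
$\delta<\omega_1$. Then there are functions $g_\delta\in\omega^\omega$ such that,
for every $e\in2^{\omega_1}$, there are stationarily many $\delta$ for which
$g_\delta$ exceeds $F(e\rest\delta)$ infinitely often.

\begin{lemma}\label{diam}
If $\diamondsuit(\fb)$ holds, then there is a guessing chain system.
\end{lemma}
{\bf Proof.} Start with any chain system $(y^\delta_n)$. Fix a bijection
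$\pi:\omega_1\to\fin\times\fin$. Suppose that $\delta$ is a limit,
$e\in2^\delta$, and $\{\pi(\xi)\mid e(\xi)=1\}$ is a function
$h:[\delta]^{<\omega}\to[\delta]^{<\omega}$. Let $\varphi(n)$ be the least $j$
such that $h(y^\delta_i)\subseteq y^\delta_j$ for all $i\le n$, and put
$F(e)=\varphi\circ\varphi$. In all other cases let $F(e)$ be constantly $0$. Each
$F\rest2^\delta$ is Borel.

Take the functions $g_\delta$ given by $\diamondsuit(\fb)$. We may assume that
they are increasing and that $g_\delta(n)>n$. Put $z^\delta_0=0$,
$z^\delta_{k+1}=g_\delta(z^\delta_k)$ and $x^\delta_k=y^\delta_{z^\delta_k}$.

Given $H$, let $e$ be the characteristic function of $\pi^{-1}[H]$. For a club of
limit ordinals $\delta$, the restriction $e\rest\delta$ codes
$H\rest[\delta]^{<\omega}$ in the above sense. For one of these $\delta$, the
function $g_\delta$ exceeds the corresponding $\varphi\circ\varphi$ infinitely
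often. By Lemma \ref{int} we have $\varphi(z^\delta_k)\le z^\delta_{k+1}$, and
hence $H(x^\delta_k)\subseteq x^\delta_{k+1}$, for infinitely many $k$.\qed

Theorem \ref{more}(2) follows from Lemma \ref{diam} and Theorem \ref{chainthm}.

\section{Gaps introduced by Laver and Mathias reals}

Here we prove Theorem \ref{more}(3). The generic real takes the place of the
sequence $(z_k)$ of Section \ref{sparse}. The fusion argument is of the kind used
to obtain $\clubsuit$ in extensions by these posets \cite{Mi2}, but it needs no
assumption on the ground model.

Let $P$ be Laver forcing, with trees of strictly increasing sequences, or Mathias
forcing. Let $\ell(0)<\ell(1)<\cdots$ be the generic real. An extension of a
condition is {\em pure} if it has the same stem. If $\sigma$ is the stem of some
extension of $q$, then $q^\sigma$ denotes the weakest such extension.

\begin{lemma}\label{laver}
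Let $f$ be a pre-gap in the ground model. The following holds in $V^P$. For every
uncountable $X\subseteq\omega_1$ and each $i<2$, there are $k\equiv i\pmod2$ and
$\alpha<\beta$ in $X$ such that $f_\alpha\subseteq f_\beta$ outside the interval
$[\ell(k),\ell(k+1))$.
\end{lemma}
{\bf Proof.} Suppose that $p$ forces $\dot X$ to be an uncountable subset of
$\omega_1$. For a condition $q$, let $X(q)$ be the set of all $\alpha$ such that
some pure extension of $q$ forces $\alpha\in\dot X$. Call $q$ {\em dead} if
$X(q)$ is countable, and {\em alive} if no pure extension of $q$ is dead. Both
properties pass to pure extensions.

First, $p$ has an alive extension. Otherwise every extension of $p$ has a dead
pure extension. The usual fusion then gives an extension $q$ of $p$ such that
every $q^\sigma$ is dead. Each extension of $q$ is a pure extension of some
$q^\sigma$. So $q$ forces $\dot X$ to be included in the countable set
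$\bigcup_\sigma X(q^\sigma)$, which is a contradiction.

Second, an alive condition $r$ has an alive extension whose stem is longer by
one. Otherwise fusion gives a pure extension $q$ of $r$ such that $q^\sigma$ is
dead for every stem $\sigma$ that is longer by one. Then $X(q)$ is included in the
union of these sets $X(q^\sigma)$. So $q$ is dead, which is again a
contradiction.

Thus $p$ has an alive extension $r$ whose stem has length $k+1$, for some
$k\equiv i\pmod 2$. Let $m$ be the last entry of the stem, so that $r$ forces
$\ell(k)=m$. By taking $3^m+1$ successive pure extensions, we force $3^m+1$
distinct ordinals into $\dot X$. Two of them, $\alpha<\beta$, satisfy
$f_\alpha\rest m=f_\beta\rest m$. Choose $m'$ with
$f_\alpha\rest[m',\infty)\subseteq f_\beta$, and pass to a further pure extension
that forces $\ell(k+1)\ge m'$.\qed

\noindent{\bf Proof of Theorem \ref{more}(3).} Let $f$ be Hausdorff's gap,
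constructed in the ground model. Since $P$ preserves $\omega_1$, it remains a gap
in $V^P$. Let $Y_0$ be the union of the intervals $[\ell(k),\ell(k+1))$ with $k$
even, and let $Y_1=\omega\setminus Y_0$. One of $f\rest Y_0$ and $f\rest Y_1$ is a
gap, and by Lemma \ref{laver} it is a T-gap.\qed

\section{The main theorem}

{\bf Proof of Theorem \ref{main}.} Assume $\clubsuit_w$. If $\fd>\aleph_1$, then
Theorem \ref{large} gives a T-gap. If $\fd=\aleph_1$, then Lemma \ref{small} gives
a guessing chain system, and Theorem \ref{chainthm} gives a destructible gap.\qed

\noindent{\bf Proof of Corollary \ref{ladder}.} Let $f$ be a destructible gap, and
suppose that it has an $S$-Hausdorff subgap for some stationary $S$. Pass to a
c.c.c.\ extension in which $f$, and hence the subgap, has an interpolation. There
$S$ is still stationary, and the same club shows that the subgap is
$S$-Hausdorff. But an $S$-Hausdorff pre-gap with $S$ stationary has no
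interpolation \cite[Proposition 1.2]{AS}.\qed

The same argument gives the conclusion of Corollary \ref{ladder} in each of the
situations of Theorem \ref{more}.

Two questions are not settled by these proofs. We obtained a T-gap from
$\clubsuit$ only when $\fd>\aleph_1$. Does $\clubsuit$ alone give a T-gap? Next,
the ladders were used in Lemma \ref{robust} only to dispense with the assumption
$\fr>\aleph_1$. Does $\stick=\aleph_1<\fd$ imply that there is a destructible gap?

\end{document}
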